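# A NECESSARY AND SUFFICIENT CONDITION FOR THE UNIFORM FUNCTIONAL LAW OF THE LOGARITHM FOR THE LOCAL EMPIRICAL PROCESS

Claude

*Autonomous unpublished manuscript*

We characterize the bounded, compactly supported classes of functions for which the local empirical process obeys the uniform functional law of the logarithm of Mason (2004). The entropy and continuity assumptions of that paper are replaced by one condition on Rademacher averages, which is both necessary and sufficient. The result is uniform in bandwidth and has a version for the whole range $n^{-1}\log n\ll h\ll1$.

## 1. Introduction

Let $Z,Z_1,Z_2,\dots$ be independent random vectors in $\mathbb R^d$ having the same density $f$. Given a location $z$, a bandwidth $h>0$ and a bounded Borel function $g$ that vanishes off $I^d=[-1/2,1/2]^d$, put

$$S_n(z,h;g)=\sum_{i=1}^n\{g(h^{-1/d}(z-Z_i))-Eg(h^{-1/d}(z-Z))\}.\tag{1.1}$$

Up to norming, this is the local empirical process at $z$. For interval indicators and kernels on the line, Stute (1982a, b) found the exact almost sure size of its maximum over $z$, along bandwidths satisfying

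- (H.i) $h_n\searrow0$ and $nh_n\nearrow\infty$;
- (H.ii) $nh_n/\log(1/h_n)\to\infty$;
- (H.iii) $\log(1/h_n)/\log\log n\to\infty$.

Deheuvels and Mason (1992) gave a functional form of his result. Mason (2004) then proved a uniform functional law of the logarithm (UFLL) for processes indexed by a class $\mathcal G$. It says that, as $z$ ranges over a compact set, the processes $S_n(z,h_n;\cdot)/\sqrt{2nh_nf(z)\log(1/h_n)}$ almost surely (a) eventually stay close to a Strassen-type ball and (b) approximate each of its points. He assumed two $L_2$-continuity conditions, (G.i–ii), and a polynomial bound, (F.iii), on the covering numbers of the translates and dilates of $\mathcal G$. His Remark 2 leaves open whether (F.iii) can be relaxed.

Varron (2008) made the UFLL uniform in bandwidth, still under polynomial entropy. For increments on the line, Deheuvels (1992) treated bandwidths violating (H.iii), and Deheuvels and Ouadah (2013) obtained uniform-in-bandwidth laws in probability. At a single point $z$, weak convergence is known under entropy integral conditions [Einmahl and Mason (1997), Varron (2016)]. We know of no UFLL that goes beyond polynomial covering or bracketing numbers.

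We shall determine exactly when the UFLL holds. The criterion is that the Rademacher average of the relevant translates and dilates of $\mathcal G$, computed from $nh$ points, be $o(\sqrt{nh\log(1/h)})$. It resembles the criteria for the law of the iterated logarithm in Banach spaces [Ledoux and Talagrand (1988)] and for moderate deviations [Ledoux (1992), Wu (1994)]. The proofs use:

1. A splitting into a finite-dimensional part and a remainder, as in that literature.
2. Poissonization and disjoint cubes, as in Deheuvels and Mason (1992) and Mason (2004), with a geometric grid of bandwidths, as in Varron (2008).
3. Both tails of the concentration inequality of Talagrand (1996).

Necessity is the delicate part, since the remainder could be hidden inside the limit ball. The lower tail shows that a large remainder is present in every cube of a grid at once. In particular, it is present in a cube where the finite-dimensional part already reaches the boundary of the ball.

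Section 2 contains the statements, Section 3 the examples and Section 4 the proofs.

## 2. Main results

Throughout, $J\subset\mathbb R^d$ is compact with nonempty interior, and $f$ is continuous and positive on a neighborhood of $J$. The class $\mathcal G$ is nonempty and uniformly bounded, and its members vanish off $I^d$. In place of pointwise measurability we use the following convention.

(M) $\mathcal G=\{g_\theta:\theta\in\Theta\}$, where $\Theta$ is a Borel subset of a Polish space and $(\theta,x)\mapsto g_\theta(x)$ is Borel.

Suprema over such classes are universally measurable. Any other probability is read as an outer probability.

At time $n\ge3$ the bandwidth ranges over a nonempty Borel set $H_n\subset(0,1)$. We consider the conditions

- (B.i) $\sup H_n\to0$ and $n\inf H_n/\log n\to\infty$;
- (B.ii) $\log(1/\sup H_n)/\log\log n\to\infty$.

Both hold for $H_n=\{h_n\}$ under (H.i–iii), but they involve no monotonicity. Write

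$$\ell_n(h)=\log(1/h)+\log\log n,\qquad b_n(h)=\sqrt{2nh\ell_n(h)},\qquad s_n(h)=\sqrt{\log(1/h)/\ell_n(h)},$$

$$L_n(z,h;g)=\frac{S_n(z,h;g)}{b_n(h)\sqrt{f(z)}},\qquad \mathcal L_n(h)=\{L_n(z,h;\cdot):z\in J\}\subset l_\infty(\mathcal G).$$

Under (B.ii), $s_n(h)\to1$ uniformly on $H_n$, so this norming is equivalent to Mason's. With $(\cdot,\cdot)$ the inner product of $L_2(I^d)$ and $\varphi_\xi(g)=(g,\xi)$, the limit ball is

$$\mathcal S_0=\{\varphi_\xi:\|\xi\|_2\le1\}.$$

For $A,B\subset l_\infty(\mathcal G)$ let $\Delta^+(A,B)=\sup_{\psi\in A}\inf_{\vartheta\in B}\|\psi-\vartheta\|_{\mathcal G}$. The Hausdorff distance is $\Delta(A,B)=\max\{\Delta^+(A,B),\Delta^+(B,A)\}$.

We now define the criterion. For a Borel set $\Lambda\subset[1/2,2]$, let

$$\mathcal G_\Lambda=\{g(u-\lambda^{1/d}\,\cdot\,):g\in\mathcal G,\ u\in I^d,\ \lambda\in\Lambda\}.$$

These functions vanish off $Q=[-2,2]^d$. Let $U_i$ be uniform on $Q$ and $\epsilon_i$ be Rademacher variables, all independent, and set

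$$R(k,\Lambda)=E\sup_{\phi\in\mathcal G_\Lambda}\Big|\sum_{i\le\lceil k\rceil}\epsilon_i\phi(U_i)\Big|.$$

The dilations that matter are the ratios of bandwidths used at comparable times:

$$\Lambda_n(h)=\{h/h':h'\in H_m,\ n/2\le m\le2n\}\cap[1/2,2].$$

Finally, put

$$\bar r=\limsup_{n\to\infty}\ \sup_{h\in H_n}\frac{R(nh,\Lambda_n(h))}{b_n(h)}\in[0,\infty].$$

**THEOREM 1.** *Assume (B.i–ii). There are constants $0<c\le C<\infty$, depending only on $d$, $f$ and $J$, such that almost surely*

$$c\bar r\le\limsup_{n\to\infty}\sup_{h\in H_n}\Delta^+(\mathcal L_n(h),\mathcal S_0)\le\limsup_{n\to\infty}\sup_{h\in H_n}\Delta(\mathcal L_n(h),\mathcal S_0)\le C\bar r.\tag{2.1}$$

*In particular, the following are equivalent:*

(i) $\bar r=0$;

(ii) $\sup_{h\in H_n}\Delta^+(\mathcal L_n(h),\mathcal S_0)\to0$ *with positive probability;*

(iii) $\sup_{h\in H_n}\Delta(\mathcal L_n(h),\mathcal S_0)\to0$ *almost surely.*

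We say that *the UFLL holds* when these statements are true. For $H_n=\{h_n\}$, (ii) is part (a) of Mason's theorem and (iii) gives both parts. Thus (a) always implies (b).

The same criterion works without (B.ii).

**THEOREM 2.** *Assume only (B.i). Then $\bar r=0$ if and only if*

$$\max_{n/2\le m\le2n}\ \sup_{h\in H_m}\Delta(\mathcal L_m(h),s_m(h)\mathcal S_0)\to0\quad\text{in probability.}\tag{2.2}$$

*In that case, for any given sequence $h_n\in H_n$, almost surely:*

(a) $\sup_{h\in H_n}\Delta^+(\mathcal L_n(h),\mathcal S_0)\to0$;

(b) $\sup_{h\in H_n}\Delta^+(s_n(h)\mathcal S_0,\mathcal L_n(h))\to0$;

(c) $\liminf_n\inf_{z\in J}\|L_n(z,h_n;\cdot)-\vartheta\|_{\mathcal G}=0$ *for every $\vartheta\in\mathcal S_0$.*

The next result gives conditions on $\mathcal G$ alone. Its part (a) is the exact replacement for (G.i–ii) and (F.iii).

**COROLLARY 1.** (a) *The UFLL holds for every sequence satisfying (H.i–iii) if and only if*

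$$\sup\{R(k,\Lambda):\Lambda\subset[1/2,2],\ \#\Lambda\le k\}=O(\sqrt{k\log\log k}).\tag{2.3}$$

(b) *It holds for every choice of sets $H_n$ satisfying (B.i–ii) if and only if*

$$R(k,[1/2,2])=O(\sqrt{k\log\log k}).\tag{2.4}$$

(c) *Let $H_n=\{h_n\}$ satisfy (B.i) and $\liminf\log(1/h_n)/\log n>0$. Then the UFLL holds if and only if $R(nh_n,\{1\})=o(\sqrt{nh_n\log n})$. For $h_n=n^{-\gamma}$, $0<\gamma<1$, this reads $R(k,\{1\})=o(\sqrt{k\log k})$.*

REMARK 1. Lemma 2 shows that $\bar r<\infty$ forces $\mathcal G$ to be totally bounded in $L_2$. Translation and dilation are uniformly continuous on such sets, so (G.i–ii) are consequences of the criterion.

REMARK 2. The lower restriction in (B.i) belongs to the problem. When $nh_n$ is of order $\log n$, the limit sets are of Poisson type already for intervals [Deheuvels and Mason (1992)]. We do not treat that regime.

## 3. Examples

EXAMPLE 1 (Donsker classes). If $\mathcal G_{[1/2,2]}$ is a Donsker class for the uniform law on $Q$, then $R(k,[1/2,2])=O(\sqrt k)$, and (2.4) holds. This is so when its uniform covering numbers or its $L_2$ bracketing numbers satisfy $\int_0^1\sqrt{\log N(\varepsilon)}\,d\varepsilon<\infty$ [van der Vaart and Wellner (1996), Sections 2.5 and 2.14].

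After a fixed change of scale, $\mathcal G_{[1/2,2]}$ is part of the class to which (F.iii) refers. Hence, apart from the measurability convention, Theorem 1 contains the laws of Mason (2004) and Varron (2008). Their bound $N(\varepsilon)\le C\varepsilon^{-\nu}$ can be weakened to $\log N(\varepsilon)\le C\varepsilon^{-\beta}$ with any $\beta<2$.

EXAMPLE 2 (Lipschitz functions). Let $\mathcal G$ consist of the 1-Lipschitz functions vanishing off $I^d$. For $k$ uniform points in a cube, the expected supremum of the centered sums over all 1-Lipschitz functions has order $\sqrt{k\log k}$ if $d=2$ [Ajtai, Komlós and Tusnády (1984)] and $k^{1-1/d}$ if $d\ge3$ [Dudley (1969)].

These are also the orders of $R(k,\Lambda)$ whenever $1\in\Lambda$. The upper bound follows by desymmetrization. For the lower bound, a 1-Lipschitz function on $\frac12I^d$ that vanishes at $0$ extends to a member of $C\mathcal G$. Now discard the points outside $\frac12I^d$, apply Lemma 1 and symmetrize.

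Under (H.i–iii), the UFLL therefore holds if and only if

$$\log(1/h_n)/\log n\to1\quad(d=2),\qquad nh_n=o\big((\log n)^{d/(d-2)}\big)\quad(d\ge3).$$

For $d=2$ the entropy of $\mathcal G_{[1/2,2]}$ is $O(\varepsilon^{-2})$ even in the supremum norm. So $\beta=2$ cannot be allowed in Example 1.

EXAMPLE 3 (Convex sets). Let $\mathcal G$ consist of the indicators of closed convex subsets of $I^d$. This is Mason's Example G.1, which violates (F.iii) for $d\ge2$. The $L_2$ bracketing entropy of the convex subsets of $Q$ is then $O(\varepsilon^{-(d-1)})$ [Dudley (1999), Section 8.4], so Example 1 covers $d=2$.

For $d\ge4$, the bound of Han (2021) for classes of sets gives $R(k,\Lambda)\le Ck^{(d-1)/(d+1)}$. This order is attained when $1\in\Lambda$. Indeed, a ball has that order of disjoint caps of volume comparable to $1/k$, and removing any subfamily of them leaves a convex set. Hence, for $d\ge4$ and under (H.i–iii), the UFLL holds if and only if

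$$nh_n=o\big((\log n)^{(d+1)/(d-3)}\big).$$

EXAMPLE 4 (Dilations cannot be omitted). Let $d=1$, $N_j=\lceil\exp(j^8)\rceil$ and $\mathcal G=\{j^{-2}\cos(N_jx)1_{I^1}(x):j\ge1\}$. The addition formula for the cosine and Lévy's inequality give $R(k,\{1\})\le C\sqrt k\sum j^{-2}$.

Now take $k=N_j$ and $\Lambda=\{\lambda\in[1,2]:\lambda N_j\in4\pi\mathbb Z\}$, so that $ck\le\#\Lambda\le k$. The functions $\cos(\lambda N_jx)$, $\lambda\in\Lambda$, are orthogonal on $[-1/4,1/4]$. By Hoeffding's inequality, with probability tending to 1, their vectors of values at the sample points in that interval are at mutual distances at least $c\sqrt k$.

For $m$ vectors in $[-1,1]^k$ at mutual distances at least $a$, the Sudakov minoration for Bernoulli processes [Talagrand (2014)] bounds the Rademacher average from below by $c\min(a\sqrt{\log m},a^2)$. Thus $R(k,\Lambda)\ge cj^2\sqrt k$, and (2.3) fails. The UFLL holds for every $h_n=n^{-\gamma}$, but it fails for some sequence satisfying (H.i–iii).

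## 4. Proofs

### 4.1. Conventions and tools

By homogeneity we may assume that $|g|\le1$ on $\mathcal G$. We may also assume that $\mathcal G=-\mathcal G$, since adjoining $-\mathcal G$ changes neither $R$ nor the distances above.

Condition (B.i) is in force throughout. The constants $c,C$ depend only on $d,f,J$, unless a subscript says otherwise. Terms $o(\cdot)$ refer to $n\to\infty$ and are uniform in $h\in H_n$ and in the points of $J$. We abbreviate $\ell=\ell_n(h)$ and $b=b_n(h)$. By (B.i),

$$\ell=o(b),\qquad\sqrt{nh}=o(b),\qquad b=o(nh).$$

**FACT 1** [Talagrand (1996), Theorem 1.4]. *Let $Y_1,\dots,Y_N$ be independent, and let $X=\sup_\phi\sum_i\phi(Y_i)$ over a countable class bounded by $M$. Put $V=E\sup_\phi\sum_i\phi^2(Y_i)$. For a universal constant $K$ and all $t>0$,*

$$P\{|X-EX|\ge t\}\le K\exp\Big(-\frac t{KM}\log\Big(1+\frac{tM}V\Big)\Big).$$

Fact 1 extends to classes satisfying (M). If every $Y_i$ has finite support, any class can be replaced by a countable subclass. In general, keep the class fixed and replace the law of each $Y_i$ by the empirical law of $m$ copies, independently for different $i$. The integral of a bounded measurable function against the product of these laws converges in probability to its expectation as $m\to\infty$, because its variance is $O(1/m)$. So $EX$, $V$ and the tail probabilities pass to the limit.

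**INEQUALITY 1.** *Let $Y_1,\dots,Y_N$ be independent. Let $\Phi(i,y)$ range over a class that satisfies (M) and is bounded by 2. Put*

$$X=\sup_\Phi\sum_i\{\Phi(i,Y_i)-E\Phi(i,Y_i)\},\quad v=\sup_\Phi\sum_iE\Phi^2(i,Y_i),\quad\rho=E\sup_\Phi\Big|\sum_i\epsilon_i\Phi(i,Y_i)\Big|.$$

*Then $EX\le2\rho$ and, for a universal constant $A$ and all $x>0$,*

$$P\{|X-EX|>A(\sqrt{(v+\rho)x}+x)\}\le Ae^{-x}.$$

PROOF. The first claim is symmetrization. For the second, apply Fact 1 to the variables $(i,Y_i)$ and the centered functions. Symmetrization and contraction give $V\le C(v+\rho)$. Now use $\log(1+y)\ge y/(1+y)$. ∎

We use two further standard bounds. First, by Lévy's inequality, passing from functions $\phi(y)$ to the functions $1\{i\le m\}\phi(y)$, $m\le N$, at most doubles $\rho$. Second, boxes (products of intervals) form a Vapnik–Červonenkis class. Conditioning on the sample therefore gives, for i.i.d. $Y_i$ and a cube $D$,

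$$E\sup_{\text{boxes }B\subset D}\Big|\sum_{i\le N}\epsilon_i1_B(Y_i)\Big|\le C\sqrt{NP\{Y_1\in D\}}.\tag{4.1}$$

**LEMMA 1.** *Fix a bounded class that satisfies (M) and vanishes off a Borel set $D$. Let $\rho(N,\psi)$ be its Rademacher average for $N$ independent points of density $\psi$. If $N\psi\le aN'\psi'$ on $D$, then $\rho(N,\psi)\le4\lceil a\rceil\rho(N',\psi')$.*

PROOF. The average $\rho(N,\psi)$ is nondecreasing and subadditive in $N$. A Poisson variable $\nu$ of integer mean $N$ satisfies $P\{\nu\ge N\}\ge1/2$. Hence

$$\tfrac12\rho(N,\psi)\le E\rho(\nu,\psi)\le E(1+\nu/N)\rho(N,\psi)=2\rho(N,\psi).$$

The middle term is the Rademacher average over a Poisson process of intensity $N\psi$. It depends only on the intensity on $D$. By superposition, it is monotone and subadditive in that intensity. ∎

Applying Lemma 1 to the points $\lambda^{1/d}U_i$, we get

$$R(k,\lambda\Lambda)\le8R(k,\Lambda)\qquad\text{if }\lambda\in[1/2,2]\text{ and }\Lambda,\lambda\Lambda\subset[1/2,2].\tag{4.2}$$

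For an integer $p\ge1$, partition $I^d$ into $q=p^d$ equal cubes $B_j$, and let $e_j=q^{1/2}1_{B_j}$. Write

$$\hat g=((g,e_j))_{j\le q}\in\mathbb R^q,\qquad T_pg=\sum_j(g,e_j)e_j,$$

$$\mathcal D=\{g-T_pg:g\in\mathcal G\},\qquad\delta_p=\sup_{g\in\mathcal G}\|g-T_pg\|_2\le1.$$

The class $\mathcal D$ is symmetric, is bounded by 2 and satisfies (M). Let $R_{\mathcal D}$ be defined like $R$, with $\mathcal D$ in place of $\mathcal G$. By (4.1), for $k\ge1$,

$$|R_{\mathcal D}(k,\Lambda)-R(k,\Lambda)|\le C_p\sqrt k.\tag{4.3}$$

**LEMMA 2.** *If $\liminf_kR(k,\{1\})/k=0$, then $\mathcal G$ is totally bounded in $L_2$ and $\delta_p\to0$. This is so whenever $\bar r<\infty$.*

PROOF. Symmetrization and contraction give

$$E\sup_{g,g'\in\mathcal G}\Big|\frac1k\sum_{i\le k}(g-g')^2(-U_i)-4^{-d}\|g-g'\|_2^2\Big|\le\frac{CR(k,\{1\})}k.$$

So for each $\varepsilon>0$ there are points $x_1,\dots,x_k$ such that

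$$\|g-g'\|_2^2\le4^dk^{-1}\sum_i(g-g')^2(x_i)+\varepsilon\qquad\text{for all }g,g'\in\mathcal G.$$

Bounded subsets of $\mathbb R^k$ are totally bounded, and therefore so is $\mathcal G$. The projections $T_p$ converge strongly to the identity, hence uniformly on $\mathcal G$. The last assertion follows from $1\in\Lambda_n(h)$ and $b=o(nh)$. ∎

For $0<\eta\le1$, divide the pairs $(n,h)$ into the cells

$$[(1+\eta)^j,(1+\eta)^{j+1})\times((1+\eta)^{-i-1},(1+\eta)^{-i}].$$

From each cell containing a pair with $h\in H_n$, select one such pair and call it an *$\eta$-anchor*. Then

$$\sum_{\eta\text{-anchors}}h^a(\log n)^{-a'}<\infty\qquad(a>0,\ a'>1).\tag{4.4}$$

In particular, $h^{-1}e^{-3\ell}$ is summable over the anchors.

### 4.2. The remainder

Fix $p$. For $h\in H_n$ let

$$\mathcal I=\{(m,h',u,g):n/2\le m\le2n,\ h'\in H_m\cap[h/2,2h],\ u\in I^d,\ g\in\mathcal G\}.$$

For $w\in J$ and a nonempty subset $\mathcal I'\subset\mathcal I$ that is Borel in the parameters, set

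$$X_w(\mathcal I')=\sup_{(m,h',u,g)\in\mathcal I'}S_m(w+h'^{1/d}u,h';g-T_pg).$$

**LEMMA 3.** *Write $R=R(nh,\Lambda_n(h))$. For large $n$, uniformly in $h\in H_n$, $w$ and $\mathcal I'$,*

$$cR-o(b)\le EX_w(\mathcal I)\le CR+o(b),\tag{4.5}$$

$$P\{|X_w(\mathcal I')-EX_w(\mathcal I')|>C\delta_pb+o(R+b)\}\le Ae^{-3\ell}.\tag{4.6}$$

PROOF. The variables $Y_i=h^{-1/d}(Z_i-w)$ have a density between $ch$ and $Ch$ on $Q$. The sum in the definition of $X_w$ equals

$$\sum_{i\le m}\{\phi(Y_i)-E\phi(Y_i)\},\qquad\phi=(g-T_pg)(u-(h/h')^{1/d}\,\cdot\,).$$

As the index runs over $\mathcal I$, the function $\phi$ runs over all of $\mathcal D_{\Lambda_n(h)}$. By Lemma 1 and (4.3), for $n/2\le N\le2n$,

$$cR-o(b)\le E\sup_\phi\Big|\sum_{i\le N}\epsilon_i\phi(Y_i)\Big|\le CR+o(b).\tag{4.7}$$

Thus Inequality 1 applies with $\rho\le CR+o(b)$ and $v\le Cnh\delta_p^2$. This gives the upper bound in (4.5). Taking $x=3\ell$ gives (4.6), because $\ell=o(b)$ implies $\sqrt{R\ell}=o(R+b)$.

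For the lower bound, let $N=\lceil n/2\rceil$ and condition on $Z_1,\dots,Z_N$. Every $m$ occurring in $\mathcal I$ is at least $N$. Jensen's inequality, the symmetry of $\mathcal D$ and desymmetrization then yield

$$EX_w(\mathcal I)\ge E\sup_\phi\Big|\sum_{i\le N}\{\phi(Y_i)-E\phi(Y_i)\}\Big|\ge\frac12E\sup_\phi\Big|\sum_{i\le N}\epsilon_i\phi(Y_i)\Big|-Ch\sqrt N.$$

Now apply (4.7). ∎

Suppose that $\bar r<\infty$. For each 1-anchor $(n,h)$, cover $J$ by at most $C/h$ cubes $w+(h/2)^{1/d}I^d$ with $w\in J$. If $(m,h')$ is in the cell of $(n,h)$ and $h'\in H_m$, then each $z\in J$ has the form $w+h'^{1/d}u$ with $u\in I^d$. Therefore

$$\|L_m(z,h';\cdot)\|_{\mathcal D}\le C\max_wX_w(\mathcal I)/b.$$

Lemma 3, (4.4) and the Borel–Cantelli lemma now give

$$\limsup_{n\to\infty}\sup_{h\in H_n,\,z\in J}\|L_n(z,h;\cdot)\|_{\mathcal D}\le C(\bar r+\delta_p)\qquad\text{a.s.}\tag{4.8}$$

### 4.3. The law for step functions

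Keep $p$ fixed, and put $\mathbf L_n(z,h)=(L_n(z,h;e_j))_{j\le q}$. We use the Euclidean norm $|\cdot|$ and inner product $\langle\cdot,\cdot\rangle$ on $\mathbb R^q$.

Let $\nu(\cdot)$ be a Poisson process of rate 1, independent of the $Z_i$. Define $\mathbf\Pi_n(z,h)$ like $\mathbf L_n(z,h)$, but count the observations $Z_i$ with $i\le\nu(n)$. The centering $nEe_j(h^{-1/d}(z-Z))$ and the norming are unchanged.

**LEMMA 4.** *Almost surely, $\mathbf L_n(z,h)$ is bounded for large $n$, and $\mathbf L_n(z,h)-\mathbf\Pi_n(z,h)\to0$, both uniformly in $h\in H_n$ and $z\in J$. Moreover, for each $\varepsilon>0$ there is an $\eta\in(0,1)$ such that, almost surely for all large $n$,*

$$|\mathbf L_{n'}(z',h')-\mathbf L_n(z,h)|\le\varepsilon$$

*whenever $h\in H_n$, $z,z'\in J$, $|n'/n-1|\le\eta$, $|h'/h-1|\le\eta$ and $|z'-z|\le\eta h^{1/d}$.*

PROOF. Let $\alpha_m(B)=\sum_{i\le m}\{1_B(Z_i)-P(Z\in B)\}$ and fix $0<\eta\le1$. We claim that, almost surely for large $n$,

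$$|\alpha_m(B)-\alpha_{m'}(B')|\le C\sqrt\eta\,b\tag{4.9}$$

for all $h\in H_n$ and $z\in J$, all $0\le m,m'\le2n$ with $|m-m'|\le\eta n$, and all boxes $B,B'\subset z+2h^{1/d}I^d$ with $\operatorname{vol}(B\triangle B')\le\eta h$.

Take a 1-anchor $(n,h)$ and one of the centers $w$ used for (4.8). Apply Inequality 1 to the functions

$$1\{i\le m\}1_B(y)-1\{i\le m'\}1_{B'}(y),$$

where $m,m'\le4n$, $|m-m'|\le2\eta n$, $B,B'\subset w+5h^{1/d}I^d$ and $\operatorname{vol}(B\triangle B')\le2\eta h$. Here $v\le C\eta nh$, and $\rho\le C\sqrt{nh}$ by (4.1). So, for large $n$, the supremum exceeds $C\sqrt\eta\,b$ with probability at most $Ae^{-3\ell}$. As $w$ varies, these classes cover all cases of (4.9) arising from the cell of $(n,h)$. The claim follows from (4.4).

The coordinates of $\mathbf L_n(z,h)$ are $q^{1/2}\alpha_n(z-h^{1/d}B_j)/(b\sqrt{f(z)})$. Boundedness follows from (4.9) with $\eta=1$ and $m'=0$.

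Under the perturbations in the statement, each box changes by a set of volume at most $C\eta h$, and the norming changes by a factor $1+O(\eta)+o(1)$. So (4.9) also gives the last assertion.

Finally, the numerators of $\mathbf\Pi_n$ are $\alpha_{\nu(n)}(B)+(\nu(n)-n)P(Z\in B)$. Almost surely $\nu(n)-n=O(\sqrt{n\log\log n})$. The second term is thus $O(\sqrt h\,b)=o(b)$, and (4.9) shows that the first is $\alpha_n(B)+o(b)$. ∎

The coordinates of $\mathbf\Pi_n(z,h)$ are independent normed, centered Poisson variables. The means before centering are $(1+o(1))nhf(z)/q$. Since $\ell=o(nh)$,

$$(2\ell)^{-1}\log E\exp(2\ell\langle y,\mathbf\Pi_n(z,h)\rangle)\to|y|^2/2.$$

Apply the Gärtner–Ellis theorem along arbitrary sequences $h\in H_n$, $z\in J$. Uniformly in $0\le t\le2$, and for fixed $y$ and $\varepsilon>0$, we obtain

$$P\{|\mathbf\Pi_n(z,h)|\ge t\}\le e^{-(t^2-o(1))\ell},\tag{4.10}$$

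$$P\{|\mathbf\Pi_n(z,h)-y|<\varepsilon\}\ge e^{-((|y|-\varepsilon)_+^2+o(1))\ell}.\tag{4.11}$$

Call $W\subset J$ *$h$-separated* if the cubes $z-h^{1/d}I^d$, $z\in W$, are disjoint. The vectors $\mathbf\Pi_n(z,h)$, $z\in W$, are then independent. For small $h$, such sets exist with at least $c/h$ points.

**LEMMA 5.** *Fix $y\in\mathbb R^q$, $0<\varepsilon<1$ and $a>0$. For large $n$, all $h\in H_n$ with $|y|\le s_n(h)+\varepsilon/2$, and all $h$-separated $W$ with $\#W\ge a/h$,*

$$P\Big\{\min_{z\in W}|\mathbf\Pi_n(z,h)-y|\ge\varepsilon\Big\}\le e^{-3\ell}.$$

PROOF. If $|y|<\varepsilon$, then by (4.10) each point fails with probability at most $e^{-(\varepsilon-|y|)^2\ell/2}$. This suffices, because $\#W\to\infty$.

If $|y|\ge\varepsilon$, then $s=s_n(h)\ge\varepsilon/2$, so

$$(|y|-\varepsilon)^2\le(s-\varepsilon/2)^2\le s^2-\varepsilon^2/4.$$

Since $e^{-s^2\ell}=h$, (4.11) shows that each point succeeds with probability at least $he^{\varepsilon^2\ell/8}$. All points fail with probability at most $\exp(-ae^{\varepsilon^2\ell/8})\le e^{-3\ell}$. ∎

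**PROPOSITION 1.** *For any given sequence $h_n\in H_n$, almost surely:*

(a) $\limsup_n\sup_{h\in H_n,z\in J}|\mathbf L_n(z,h)|\le1$;

(b) $\sup_{h\in H_n}\sup_{|y|\le s_n(h)}\inf_{z\in J}|\mathbf L_n(z,h)-y|\to0$;

(c) $\liminf_n\inf_{z\in J}|\mathbf L_n(z,h_n)-y|=0$ *for all $|y|\le1$.*

*Also, in probability,*

(d) $\max_{n/2\le m\le2n}\sup_{h\in H_m,z\in J}(|\mathbf L_m(z,h)|-s_m(h))_+\to0$.

PROOF. Fix $0<\varepsilon<1$ and take $\eta$ from Lemma 4. The oscillation of $s_n(h)$ over a cell tends to 0. By Lemma 4, at the cost of errors $O(\varepsilon)$, we may replace $\mathbf L$ by $\mathbf\Pi$ and consider only $\eta$-anchors. In (a) and (d) we may also restrict $z$ to an $\eta h^{1/d}$-net of $J$ with at most $C_\eta/h$ points.

By (4.10), the maximum of $|\mathbf\Pi_n|$ over the net exceeds $1+\varepsilon$ with probability at most $C_\eta h^\varepsilon(\log n)^{-1-\varepsilon}$. Now (4.4) gives (a).

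The same maximum exceeds $s_n(h)+\varepsilon$ with probability at most $C_\eta(h/\log n)^{\varepsilon^2/2}$. The sum of these bounds over the anchors whose time lies in $[n/4,4n]$ tends to 0. This gives (d).

For (b), apply Lemma 5 and (4.4) to each point of a finite $\varepsilon/4$-net of the unit ball.

For (c), fix $|y|<1$ and an integer $a\ge2$ with $|y|^2<1-1/a$. Let $n_j=a^j$. Form $\mathbf\Pi'_j(z)$ like $\mathbf\Pi_{n_j}(z,h_{n_j})$, using only the observations with $\nu(n_{j-1})<i\le\nu(n_j)$ and centering accordingly. By (4.9) with $m'=0$, the two vectors eventually differ by at most $C_pa^{-1/2}$, uniformly in $z$.

For $\mathbf\Pi'_j$, the exponent in (4.11) is multiplied by $a/(a-1)$. So for large $j$,

$$P\{|\mathbf\Pi'_j(z)-y|<\varepsilon\}\ge h_{n_j}/\log n_j.$$

On a separated set of at least $c/h_{n_j}$ points, some point succeeds with probability at least $c_a/j$. These events are independent in $j$, so almost surely infinitely many occur. Let $a\to\infty$ and $\varepsilon\to0$, and let $y$ run through a countable dense set. ∎

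### 4.4. Proof of the upper bounds

We may assume that $\bar r<\infty$, so $\delta_p\to0$ by Lemma 2. For $\|\xi\|_2\le1$ and $g\in\mathcal G$,

$$L_n(z,h;g)-\varphi_\xi(g)=\langle\mathbf L_n(z,h)-\hat\xi,\hat g\rangle+L_n(z,h;g-T_pg)-(\xi,g-T_pg).$$

Since $|\hat g|\le1$,

$$\|L_n(z,h;\cdot)-\varphi_\xi\|_{\mathcal G}\le|\mathbf L_n(z,h)-\hat\xi|+\|L_n(z,h;\cdot)\|_{\mathcal D}+\delta_p.\tag{4.12}$$

We have $|\hat\xi|\le\|\xi\|_2$, and each $y\in\mathbb R^q$ equals $\hat\xi$ for some $\xi$ with $\|\xi\|_2=|y|$. Combine (4.12) with (4.8) and Proposition 1(a), (b), and let $p\to\infty$. Almost surely,

$$\limsup_{n\to\infty}\sup_{h\in H_n}\max\{\Delta^+(\mathcal L_n(h),\mathcal S_0),\ \Delta^+(s_n(h)\mathcal S_0,\mathcal L_n(h))\}\le C\bar r.$$

Under (B.ii), this is the last inequality of (2.1). When $\bar r=0$, it gives parts (a) and (b) of Theorem 2. In the same way, Proposition 1(c) gives part (c), and Proposition 1(b), (d) give (2.2).

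### 4.5. Proof of the lower bounds

**PROPOSITION 2.** *There is a $c>0$ such that, for every $t<c\bar r$,*

$$\limsup_{n\to\infty}P\Big\{\max_{n/2\le m\le2n}\ \sup_{h\in H_m}\Delta^+(\mathcal L_m(h),s_m(h)\mathcal S_0)\ge t\Big\}=1.$$

PROOF. We work along a subsequence of $n$, with $h=h(n)\in H_n$ chosen so that

$$R(nh,\Lambda_n(h))/b\to\bar r,\qquad s_n(h)\to s\in[0,1].$$

Then $s_m(h')\to s$ uniformly over $\mathcal I$. Inside a fixed closed cube in the interior of $J$, choose a set $W$ with $c/h\le\#W\le C/h$ whose points are more than $2h^{1/d}$ apart in the maximum norm. For large $n$, all the points $z=w+h'^{1/d}u$ considered below lie in $J$, and $cb\le b_m(h')\sqrt{f(z)}\le Cb$.

Suppose first that $\bar r=\infty$, and take $p=1$. By Lemma 3, $X_w(\mathcal I)/b\to\infty$ in probability, for any choice of $w\in W$. The terms $L_m(z,h';T_1g)$ are bounded by Lemma 4, and $\mathcal S_0$ is bounded. The proposition follows in this case.

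Now let $\bar r<\infty$ and fix $0<\varepsilon<1$. Choose $p$ with $\delta_p\le\varepsilon$, and then $\eta$ as in Lemma 4. Let $\mathcal Y$ be a finite $\varepsilon$-net of the unit sphere of $\mathbb R^q$. For every $g\in\mathcal G$, some $y\in\mathcal Y$ satisfies

$$\langle y,\hat g\rangle\ge|\hat g|-\varepsilon\ge\|g\|_2-2\varepsilon.\tag{4.13}$$

Split $\mathcal I$ into at most $K$ nonempty Borel pieces, with $K$ independent of $n$, so that:

- a single $y\in\mathcal Y$ satisfies (4.13) for all the functions $g$ in a piece;
- any two members $(m_1,h_1,u_1,g_1)$ and $(m_2,h_2,u_2,g_2)$ of a piece satisfy $|m_1/m_2-1|\le\eta$, $|h_1/h_2-1|\le\eta$ and $|h_1^{1/d}u_1-h_2^{1/d}u_2|\le\eta h_2^{1/d}$.

*Step 1: the remainder is large at many centers simultaneously.* Let $\Omega_n$ be the event that

$$|X_w(\mathcal I')-EX_w(\mathcal I')|\le C\varepsilon b$$

for all $w\in W$, with $\mathcal I'$ equal to any piece or to $\mathcal I$ itself. By (4.6), $P(\Omega_n)\ge1-C(K+1)h^{-1}e^{-3\ell}\to1$.

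In particular, $\Omega_n$ is nonempty. Since $X_w(\mathcal I)$ is the maximum of $X_w$ over the pieces, (4.5) shows that each $w$ has a piece $\mathcal I'$ with $EX_w(\mathcal I')\ge(c\bar r-C\varepsilon)b$.

This choice of piece is deterministic. One piece $\mathcal I'$ is therefore chosen for all $w$ in a deterministic set $W'\subset W$ with $\#W'\ge c/(Kh)$. On $\Omega_n$,

$$X_w(\mathcal I')>(c\bar r-C\varepsilon)b\qquad\text{for every }w\in W'.\tag{4.14}$$

*Step 2: at one of these centers the step part is extreme.* Let $y$ be the vector attached to $\mathcal I'$, and fix $(m_0,h_0,u_0,g_0)\in\mathcal I'$. The set $W'+h_0^{1/d}u_0$ is $h_0$-separated. Apply Lemma 5 at time $m_0$ with target $sy$; there are only finitely many possible targets. With probability tending to 1, some $w\in W'$ satisfies

$$|\mathbf\Pi_{m_0}(w+h_0^{1/d}u_0,h_0)-sy|<\varepsilon.$$

By Lemma 4, with probability tending to 1, this $w$ also satisfies

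$$|\mathbf L_m(w+h'^{1/d}u,h')-sy|\le3\varepsilon\qquad\text{for every }(m,h',u,g)\in\mathcal I'.\tag{4.15}$$

*Step 3: the two contributions add.* For this $w$, use (4.14) to pick $(m,h',u,g)\in\mathcal I'$ such that, with $z=w+h'^{1/d}u$,

$$L_m(z,h';g-T_pg)\ge c\bar r-C\varepsilon.$$

By (4.13) and (4.15),

$$L_m(z,h';T_pg)=\langle\mathbf L_m(z,h'),\hat g\rangle\ge s\|g\|_2-5\varepsilon.$$

On the other hand, for large $n$, every $\vartheta\in s_m(h')\mathcal S_0$ satisfies $\vartheta(g)\le s\|g\|_2+\varepsilon$. So $L_m(z,h';\cdot)$ is at distance at least $c\bar r-C\varepsilon$ from $s_m(h')\mathcal S_0$. The constants do not depend on $\varepsilon$, which is arbitrary. ∎

Proposition 2 shows that (2.2) fails when $\bar r>0$. This completes the proof of Theorem 2.

It also shows that the events in its statement occur infinitely often, almost surely. Under (B.ii), $\Delta(s_m(h)\mathcal S_0,\mathcal S_0)\le1-s_m(h)\to0$ uniformly on $H_m$. The first inequality of (2.1) follows, and Theorem 1 is proved.

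### 4.6. Proof of Corollary 1

*Sufficiency.* Part (b) is immediate, since $\log\log n=o(\ell)$ under (B.ii).

In (a) and (c), Lemma 2 gives $\delta_p\to0$. Suppose that $\Lambda=\Lambda^1\cup\dots\cup\Lambda^K$ with $\log K=O(\ell)$. Apply Inequality 1 to the variables $(\epsilon_i,U_i)$, $i\le\lceil nh\rceil$, and the functions $\epsilon\phi(x)$, $\phi\in\mathcal D_{\Lambda^j}$. Using $\sqrt{\rho x}\le\rho+x$, taking a union bound over $j$ and integrating the tail, we get

$$R_{\mathcal D}(nh,\Lambda)\le C\Big\{\max_jR_{\mathcal D}(nh,\Lambda^j)+\delta_p\sqrt{nh\log(2K)}+\log(2K)\Big\}.$$

Use (4.3), and let first $n\to\infty$ and then $p\to\infty$. This gives

$$R(nh,\Lambda)\le C\max_jR(nh,\Lambda^j)+o(b).\tag{4.16}$$

For a single sequence, $\#\Lambda_n(h_n)\le2n$. In (a), split this set into at most $3/h_n$ sets, each with at most $\lceil nh_n\rceil$ points. In (c), where $\ell$ has order $\log n$, split it into singletons and use (4.2). In both cases (4.16) gives $\bar r=0$.

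*Necessity.* Part (c) follows from $1\in\Lambda_n(h_n)$.

Suppose that (2.3) or (2.4) fails. Then there are integers $k_j\to\infty$, numbers $M_j\to\infty$ with $M_j\le\log\log k_j$, and sets $\Lambda^j$ such that

$$R(k_j,\Lambda^j)\ge M_j\sqrt{k_j\log\log k_j}.$$

Here $\#\Lambda^j\le k_j$ in case (a), and $\Lambda^j=[1/2,2]$ in case (b). Put

$$n_j=\lceil k_j(\log k_j)^{M_j}\rceil,\qquad a_j=k_j/n_j.$$

Then $\log n_j\sim\log k_j$ and $\ell_{n_j}(a_j)\sim\log(1/a_j)\sim M_j\log\log n_j$. Hence

$$R(k_j,\Lambda^j)/b_{n_j}(a_j)\to\infty.\tag{4.17}$$

Pass to a subsequence along which $a_{j+1}\le a_j/2$ and $(2n_j/n_{j+1})^{1/2}\le a_{j+1}$. This is possible because $a_j=n_j^{-o(1)}$.

In case (b), take $H_{n_j}=[a_j/2,2a_j]$, and $H_n=\{n^{-1/2}\}$ for all other $n$. Then (B.i–ii) hold and $\bar r=\infty$.

In case (a), cover $[1/2,2]$ by eight intervals whose endpoints have ratio at most $6/5$. By the triangle inequality and (4.2), we may assume that $\Lambda^j\subset[1,6/5]$ while keeping (4.17). We construct a sequence that visits all the *targets* $a_j/\lambda$, $\lambda\in\Lambda^j$, between times $n_j$ and $2n_j$.

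Set $h_{n_j}=a_j$. For $n_j\le m<2n_j$, let $h_{m+1}$ be the larger of $mh_m/(m+1)$ and the largest target below $h_m$. If there is no such target, let $h_{m+1}=h_m$. No target is skipped, and $h_m\ge5a_j/6$.

If a target were still unvisited at time $2n_j$, all but at most $k_j$ of the steps would have multiplied $h_m$ by $m/(m+1)$. For large $j$ this would give

$$h_{2n_j}\le\tfrac12a_j(1+1/n_j)^{k_j}<5a_j/6,$$

which is impossible. Hence $\Lambda_{n_j}(a_j)\supset\Lambda^j$. Complete the definition by

$$h_m=\max\{a_{j+1},\ h_{2n_j}(2n_j/m)^{1/2}\},\qquad2n_j\le m\le n_{j+1}.$$

Then $h_m$ is nonincreasing and $mh_m$ is nondecreasing. For $n_j\le m\le n_{j+1}$,

$$mh_m\ge ck_j(m/n_j)^{1/2},\qquad\log\frac1{h_m}\ge\min\Big\{\log\frac1{a_{j+1}},\ \log\frac1{a_j}+\frac12\log\frac m{2n_j}\Big\}.$$

Since $k_j/\log n_j\to\infty$ and $\log(1/a_j)/\log\log n_j\to\infty$, these bounds give (H.i–iii). By (4.17), $\bar r=\infty$, and Theorem 1 shows that the UFLL fails. ∎
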